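\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\Bs}{\mathcal B^*}
\newcommand{\tM}{\widetilde M}
\newcommand{\tW}{\widetilde W}
\newcommand{\tG}{\widetilde G}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\begin{document}

\title[Opposed real big cells in all types]
{Euler characteristics of the components of the intersection of opposed real big cells in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Euler characteristic of every connected component of the intersection of two opposed big cells in the flag variety of any split real simple group. In the exceptional types we list the values. In the classical types they are given by Hermite polynomials and an explicit bilinear recursion.
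\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a split real simple group of rank $r$, with opposite Borel subgroups $B^+$ and $B^-$. The Borel subgroups opposite to both form an open subset $\Bs$ of the real flag variety. Its connected components were counted by Rietsch \cite{R1,R2}, Shapiro, Shapiro and Vainshtein \cite{SSV}, Zelevinsky \cite{Z}, and Gekhtman, Shapiro and Vainshtein \cite{GSV}. The complete list, which we shall use, is in \cite[\S1]{GSV}:
\begin{equation}\label{e:count}
\begin{array}{ll}
3\cdot2^r&\text{for $A_r$ $(r\ge5)$, $D_r$ $(r\ge4)$, $E_6$, $E_7$, $E_8$},\\
(r+5)2^{r-1}&\text{for $B_r$, $C_r$ $(r\ge4)$},\\
2,\ 6,\ 20,\ 52&\text{for $A_1,A_2,A_3,A_4$},\\
8,\ 30,\ 30,\ 80,\ 11&\text{for $C_2,B_3,C_3,F_4,G_2$}.
\end{array}
\end{equation}

Much less is known about the individual components. Marsh and Rietsch \cite{MR} proved that in type $G_2$ ten of them have Euler characteristic $1$ and one has Euler characteristic $2$. They also pointed out that, through Lusztig's appendix to \cite{R1}, these Euler characteristics define an integer-valued function on the canonical basis. In type $A$, Alves and Saldanha \cite{AS} separated the components by lifting to the spin group, and counted their cells using Clifford algebras. This expresses the Euler characteristics as alternating sums over subwords. They showed that all components are contractible in rank at most $4$, that in each higher rank some component has even Euler characteristic, and that the value $2$ occurs for $A_5$. See \cite{AL} for further examples in that rank.

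Here we find the Euler characteristics of all components in all types. The result is Theorem~\ref{t:main}. For instance, the $768$ components in type $E_8$ give the values
\[
1\ (256\text{ times}),\quad 840\ (270\text{ times}),\quad 1080\ (240\text{ times}),\quad 15824,\quad 16320.
\]
The value $0$ occurs in type $D_4$ and the value $-32$ in type $C_6$. In the classical types no sum over subwords remains, and in type $A$ everything is expressed by Hermite polynomials and one elliptic function.

There are three steps. First, extending the idea of \cite{AS}, we label Deodhar's cells by elements of the universal cover of $G$. We show that the Fourier transform of the Euler characteristic with respect to the label is a Hecke algebra trace for a root subsystem (Sections 2 and 3). Next we identify the components in terms of labels (Section 4). In types $B$, $C$ and $F$ this requires a construction modelled on the $\Theta$-positivity of Guichard and Wienhard \cite{GW}. Finally we evaluate the traces (Sections 5 and 6) and invert the transform (Section 7).

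\section{Labelling the cells of $\Bs$}

\subsection{Preliminaries}
For the facts in this subsection see \cite{St,ABPTV}. We take $G$ to be the group of real points of a simply connected algebraic group. Let $\Phi$ be its root system, $W$ its Weyl group, $w_0$ the longest element and $N=\ell(w_0)$. Let $U^\pm$ be the unipotent radical of $B^\pm$. Given Chevalley generators $e_i,f_i$, put
\[
x_i(t)=\exp(te_i),\quad y_i(t)=\exp(tf_i),\quad k_i(\theta)=\exp\theta(f_i-e_i).
\]
We regard these as elements of the universal cover $\tG$ of the Lie group $G$. The groups $U^\pm$ and the identity component $B^\circ$ of $B^+$ lift uniquely to $\tG$.

The elements $\dot s_i=k_i(\pi/2)$ satisfy the braid relations, so they define lifts $\dot w$ of all $w\in W$. They generate a group $\tW$. The kernel $\tM$ of $\tW\to W$ is generated by the $m_i=\dot s_i^2$, and its image $M$ in $G$ is the coroot lattice modulo $2$. The sets $B^\circ nB^\circ$ with $n\in\tW$ partition $\tG$, and so do the sets $U^-nB^\circ$. We have
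\[
k_i(\theta)\in B^\circ\dot s_iB^\circ\quad(0<\theta<\pi),\qquad
y_i(\pm t)\in B^\circ\dot s_i^{\pm1}B^\circ\quad(t>0).
\]
Each root $\gamma$ gives a pair $\dot s_\gamma^{\pm1}\in\tW$, and $\tW$ permutes these pairs as $W$ permutes the reflections. In particular $m_j\dot s_im_j\inv=\dot s_i^{\pm1}$, the sign being $(-1)^{\langle\alpha_j^\vee,\alpha_i\rangle}$.

Unless $G$ has type $C_r$ (including $A_1$ and $B_2$), the kernel of $\tG\to G$ is a group $\{1,\ep\}$ of order two. Then $m_i^2=\ep$, except that $m_i^2=1$ for the short roots of $B_r$ and $F_4$. Throughout, $\iota=\sqrt{-1}$.

\subsection{Deodhar's cells}
Let $\ii=(i_1,\dots,i_\ell)$ be any word. Let $X_\ii$ be the space of galleries $B^+=B_0,B_1,\dots,B_\ell$ in which $(B_{j-1},B_j)$ has relative position $s_{i_j}$ and $B_\ell$ is opposite to $B^-$. Writing $B_j=k_{i_1}(\theta_1)\cdots k_{i_j}(\theta_j)\cdot B^+$ identifies $X_\ii$ with an open subset of $(0,\pi)^\ell$. If $\ii$ is a reduced word for $w_0$, then $X_\ii=\Bs$.

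Let $\Sigma_\ii$ be the set of distinguished subexpressions for $1$. These are the sequences $\si=(\si_0,\dots,\si_\ell)$ in $W$ with $\si_0=\si_\ell=1$, $\si_j\in\{\si_{j-1},\si_{j-1}s_{i_j}\}$ and $\si_j\le\si_{j-1}s_{i_j}$. Let $I$, $J$, $K$ be the sets of $j$ for which $\si_j$ is equal to, greater than, and less than $\si_{j-1}$. The sets $J$ and $K$ contain equally many letters of each root length.

For $h:I\to\{\pm1\}$, let $D_\si(h)$ consist of the galleries $B_j=z_1\cdots z_j\cdot B^+$ with
\[
z_j=\begin{cases}
y_{i_j}(t_j),\quad h(j)t_j>0,& j\in I,\\
\dot s_{i_j},& j\in J,\\
x_{i_j}(t_j)\dot s_{i_j}\inv,\quad t_j\in\R,& j\in K.
\end{cases}
\]
This is a cell of codimension $|K|$, and these cells partition $X_\ii$. Moreover $z_1\cdots z_j\in U^-\dot\si_j$. This is Deodhar's decomposition \cite{De} in the form of \cite[\S2.3]{MR}. The inductive proof there applies to galleries of any type, and to $\tG$. We extend $h$ by $1$ on $J$ and by $-1$ on $K$.

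\subsection{Labels}
Put $\dot s_\ii=\dot s_{i_1}\cdots\dot s_{i_\ell}$. For a point of $X_\ii$ there is a unique $\nu\in\tM$ with $k_{i_1}(\theta_1)\cdots k_{i_\ell}(\theta_\ell)\in U^-\nu B^\circ$. We call $\la=\dot s_\ii\nu\inv\dot s_\ii\inv$ the \emph{label} of the point. It is locally constant. Set
\[
\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\qquad
\mu_j=(\dot s_{i_1}\cdots\dot s_{i_{j-1}})\,m_{i_j}\inv\,(\dot s_{i_1}\cdots\dot s_{i_{j-1}})\inv .
\]
Products over $j$ are always taken in increasing order.

\begin{lem}\label{l:label}
On $D_\si(h)$ we have $\la\dot s_\ii=\prod_j\dot s_{i_j}^{h(j)}$. Equivalently, $\la=\prod_{h(j)=-1}\mu_j$.
\end{lem}

\begin{proof}
Define $\nu_j\in\tM$ by $k_{i_1}(\theta_1)\cdots k_{i_j}(\theta_j)\in z_1\cdots z_j\nu_jB^\circ$, so that $\nu_0=1$ and $\nu_\ell=\nu$. Then $k_{i_j}(\theta_j)\in B^\circ\nu_{j-1}\inv z_j\nu_jB^\circ$. Hence $\dot s_{i_j}=\nu_{j-1}\inv\dot s_{i_j}^{h(j)}\nu_j$. Now multiply these equations.
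\end{proof}

Let $\chi_\la$ be the Euler characteristic of the set of points with label $\la$. By Poincar\'e duality it is the sum of $(-1)^{|K|}$ over the cells with that label. So in $\Z[\tM]$ we have
\begin{equation}\label{e:Xi}
\Xi:=\sum_\la\chi_\la\,\la=\sum_{\si\in\Sigma_\ii}(-1)^{|K|}\xi_\si,
\end{equation}
where $\xi_\si$ is the product whose $j$th factor is $1+\mu_j$, $1$ or $\mu_j$ according as $j$ lies in $I$, $J$ or $K$.

The group $\Gamma=\{\pm1\}^r$ acts on $\tG$ and on $X_\ii$ through $e_i\mapsto t_ie_i$, $f_i\mapsto t_if_i$. It acts on labels by $t*\la=t(\la\dot s_\ii)\dot s_\ii\inv$. Following \cite{AS}, we call the $\Gamma$-translates of the open cell with $h\equiv1$ \emph{thin}.

\section{Reduction to root subsystems}

\subsection{The Fourier transform}
For a positive $W$-invariant function $d$ on $\Phi$ put
\[
E(\ii;d)=\sum_{\si\in\Sigma_\ii}(-1)^{|K|}\prod_{j\in I}d(\gamma_j).
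\]
Consider the Hecke algebra with relations $T_i^2=z_iT_i+1$ and trace $\tau(T_w)=\delta_{w,1}$. The product $T_wT_i\inv$ equals $T_{ws_i}$ if $ws_i<w$, and $T_{ws_i}-z_iT_w$ otherwise. Therefore
\begin{equation}\label{e:hecke}
R(\ii):=\sum_{\si}\prod_{j\in I}z_{i_j}=(-1)^\ell\tau(T_{i_1}\inv\cdots T_{i_\ell}\inv),
\qquad E(\ii;d)=\iota^{-\ell}R(\ii)\big|_{z_i=\iota d(\alpha_i)}.
\end{equation}
When $\ii$ is a reduced word for $w_0$ these depend only on $\Phi$, and we write $R(\Phi)$ and $E(\Phi;d)$. They are multiplicative over irreducible factors. Put
\[
e(\Phi)=E(\Phi;2)=\chi(\Bs),\qquad b(\Phi)=E(\Phi;\sqrt2).
\]

A word $\ii$ describes a walk through Weyl chambers which starts at the dominant chamber and crosses the walls $\gamma_j$ in turn. Let $\Psi\subset\Phi$ be stable under its own reflections. Forgetting the walls outside $\Psi$ gives a word $\ii_\Psi$ for the Weyl group $W_\Psi$, whose roots are the $\gamma_j\in\Psi$. If $\ii$ is a reduced word for $w_0$, then $\ii_\Psi$ is a reduced word for the longest element of $W_\Psi$.

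Let $c_\gamma=\dot s_\gamma+\dot s_\gamma\inv\in\Z[\tW]$. These elements commute with $\tM$, and
\begin{equation}\label{e:c}
c_\alpha c_\gamma=c_{s_\alpha\gamma}c_\alpha,\qquad c_\gamma^2=(1+\dot s_\gamma^2)(1+\dot s_\gamma^{-2}).
\end{equation}
Thus in an irreducible unitary representation $\delta$ of $\tM$, the element $c_\gamma^2$ acts by a scalar $d(\gamma)^2$ with $d(\gamma)\ge0$. Put
\[
\Psi=\Psi_\delta=\{\gamma\mid d(\gamma)\ne0\}=\{\gamma\mid\delta(\dot s_\gamma^2)\ne-1\}.
\]

\begin{thm}\label{t:fourier}
The set $\Psi$ and the function $d$ are $W_\Psi$-invariant. Let $w=s_{i_1}\cdots s_{i_\ell}$. If $w\notin W_\Psi$ then $\delta(\Xi)=0$. Otherwise
\[
\delta(\Xi)=E(\ii_\Psi;d)\prod_{j:\ \gamma_j\in\Psi}\frac{1+\delta(\mu_j)}{d(\gamma_j)}.
\]
\end{thm}

\begin{proof}
Let $\mathfrak a\subset\C[\tM]$ be the kernel of $\delta$, and let $\mathcal R$ be the algebra generated by $\tM$ and the $c_\gamma$. Then $\mathcal R\cap\mathfrak a\C[\tW]$ is a proper two-sided ideal of $\mathcal R$, and we work modulo this ideal. For $\gamma\notin\Psi$ we have $c_\gamma=(1+\dot s_\gamma^{-2})\dot s_\gamma\equiv0$. For $\gamma\in\Psi$ the element $c_\gamma/d(\gamma)$ is an involution. The first assertion now follows from \eqref{e:c}. So does the fact that $s_\gamma\mapsto c_\gamma/d(\gamma)$ extends to a homomorphism $\phi$ on $W_\Psi$, because $s_\gamma^2=1$ and $s_\alpha s_\gamma s_\alpha=s_{s_\alpha\gamma}$ are defining relations.

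Next we describe subexpressions by reflections, as in \cite{Dy}. Given $I$, put $v_j=\prod_{k\in I,\,k\le j}s_{\gamma_k}$. Then $\si_j=v_js_{i_1}\cdots s_{i_j}$, and $\gamma_j':=\si_{j-1}\alpha_{i_j}=v_{j-1}\gamma_j$. So $I$ comes from an element of $\Sigma_\ii$ exactly when $v_{j-1}\gamma_j>0$ for all $j\in I$ and $v_\ell=w\inv$. In that case
\[
\prod_{j\in I}s_{\gamma'_j}=w,\qquad \xi_\si\dot s_\ii=\prod_{j\in I}c_{\gamma'_j}.
\]
For the second identity, note that the $j$th factor of $\xi_\si\dot s_\ii$ can be written as $c_{\alpha_{i_j}}$ for $j\in I$ and as $\dot\si_{j-1}\inv\dot\si_j$ for $j\notin I$.

It follows that $\delta(\xi_\si)=0$ unless $\gamma_j'\in\Psi$ for all $j\in I$, or equivalently $\gamma_j\in\Psi$ for all $j\in I$. This forces $w\in W_\Psi$, which we now assume. Then $w$ is also the product of the word $\ii_\Psi$. By the description above, the surviving $\si$ correspond bijectively to the elements $\si'\in\Sigma_{\ii_\Psi}$, with the same $I$. For each of them
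\[
\xi_\si\dot s_\ii\equiv\phi(w)\prod_{j\in I}d(\gamma_j).
\]
Hence $\delta(\xi_\si)/\prod_Id(\gamma_j)$ does not depend on $\si$. We evaluate it on the subexpression $\si^0$ with $I^0=\{j\mid\gamma_j\in\Psi\}$. Since $\delta(\mu_j)=-1$ for $j\notin I^0$,
\[
(-1)^{|K(\si^0)|}\delta(\xi_{\si^0})=\prod_{j\in I^0}(1+\delta(\mu_j)).
\]
Finally $|K(\si)|-|K(\si^0)|=\frac12(|I^0|-|I|)=|K(\si')|$. Summing in \eqref{e:Xi} gives the formula.
\end{proof}

For $\bar\la\in M$ let $a(\bar\la)$ be the sum of the $\chi_\la$ over the lifts $\la$ of $\bar\la$. For $\Bs$, the theorem applied to characters of $M$ gives
\begin{equation}\label{e:a}
a(\bar\la)=2^{-r}\sum_{\delta\in\widehat M:\ w_0\in W_{\Psi_\delta}}\delta(\bar\la)\,e(\Psi_\delta).
\end{equation}

\subsection{Double covers}
Suppose $\tG$ is a double cover, and let $\mathcal A=\R[\tM]/(1+\ep)$. For $y\in\mathcal A$ write $y(\la)$ for the coefficient of $\la$, so that $y(\ep\la)=-y(\la)$. If $\beta$ is the image of $\Xi$ in $\mathcal A$, then
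\begin{equation}\label{e:chi}
\chi_\la=\tfrac12\bigl(a(\bar\la)+\beta(\la)\bigr).
\end{equation}
Let $\omega\in\mathcal A$ be the product of the $(1+\mu_j)/\sqrt2$ over those $j$ with $\mu_j^2=\ep$. If $\delta(\ep)=-1$, then the product in Theorem~\ref{t:fourier} is $\delta(\omega)$.

\begin{lem}\label{l:omega}
Suppose that $m_i^2=\ep$ for all $i$, and put $g_i=(1+m_i)/\sqrt2$.
\begin{enumerate}
\item We have $\beta=E(\ii;\sqrt2)\,\omega$ and $\omega(t*\la)=\omega(\la)$ for $t\in\Gamma$.
\item We have $\omega\inv=g_{i_1}\cdots g_{i_\ell}$, and this element acts on $\tM$ by conjugation as $\dot s_\ii$ does. Also $\omega\inv(\la)=\omega(\la\inv)$ and $\sum_{\bar\la\in M}\omega(\la)^2=1$.
\item If every letter occurs in $\ii$, $r\ge3$ and $\ell\ge3r$, then each label is carried by more than $2^r$ open cells.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Whenever $\delta(\ep)=-1$ we have $\Psi_\delta=\Phi$ and $d=\sqrt2$. The element $\omega\dot s_\ii=\prod_j(c_{\alpha_{i_j}}/\sqrt2)$ is fixed by $\Gamma$.

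(2) Conjugation by either $g_i$ or $\dot s_i$ fixes $m_j$ if $m_j$ commutes with $m_i$, and sends it to $m_jm_i\inv$ otherwise. The product defining $\omega$ therefore telescopes. The anti-automorphism $\la\mapsto\la\inv$ inverts each $g_i$, which gives the last two claims.

(3) The number of these cells is the coefficient of $\la$ in $\prod_j(1+\mu_j)\in\Z[\tM]$. This is $\frac12(2^{\ell-r}+2^{\ell/2}\omega(\la))$, and $|\omega(\la)|\le1$.
\end{proof}

\section{The connected components of $\Bs$}

Let $\ii$ be a reduced word for $w_0$. Let $\Lambda$ be either the empty set or, in types $B$, $C$, $F$, the set of short simple roots. Let $L$ be the corresponding semisimple subgroup, which is a special linear group. Deleting from $\ii$ the $N'$ letters outside $\Lambda$ gives a word for $L$. Let $Y$ be its space of galleries. Let $X^+\subset\Bs$ be the union of the cells in which all deleted letters belong to $I$ and have sign $+1$.

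The next lemma is due to Lusztig \cite{Lu} when $\Lambda=\emptyset$. Otherwise it is an analogue for full flags of \cite[Theorem 1.6]{GW}.

\begin{lem}\label{l:plus}
The set $X^+$ is open and closed in $\Bs$, and $X^+\cong Y\times\R_{>0}^{N'}$. The label of a point of $X^+$ is the image in $\tM$ of its label in $Y$. The translates of $X^+$ by the $2^{r-|\Lambda|}$ elements $t\in\Gamma$ with $t|_\Lambda=1$ are disjoint.
\end{lem}

\begin{proof}
Send $(\theta,t)\in Y\times\R_{>0}^{N'}$ to $p_1\cdots p_N\cdot B^+$, where $p_j=k_{i_j}(\theta_j)$ if $i_j\in\Lambda$ and $p_j=y_{i_j}(t_j)$ otherwise. Write $U^-=V\rtimes(U^-\cap L)$, with $V$ the unipotent radical of the parabolic subgroup $LB^-$. Then $p_1\cdots p_N=u\,k(\theta)$, where $k(\theta)$ is the product of the rotations. The element $u\in V$ is a product of conjugates of the $y_{i_j}(t_j)$ by the special orthogonal group $K_L\subset L$. So the image point is opposite to $B^-$ exactly when $\theta\in Y$.

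The map is injective, since a point of $\Bs$ determines its gallery. By invariance of domain it is an open embedding. For $i\notin\Lambda$, conjugation by $B^+\cap L$ multiplies $f_i$ by a positive number, because $\langle\alpha_j^\vee,\alpha_i\rangle$ is even for $j\in\Lambda$. Hence the cells of $Y$ give exactly the cells of $X^+$. For the same reason $\dot s_i$ commutes with $m_j$, and the claim about labels follows from Lemma~\ref{l:label}.

The abelianization of $V$ is a direct sum of $L$-modules generated by the $f_i$ with $i\notin\Lambda$. Each is either trivial or a space of symmetric matrices in which $f_i$ has rank one. Taking traces gives $K_L$-invariant homomorphisms $\phi_i:V\to\R$ with $\phi_i(u)=\sum_{i_j=i}t_j$. These are continuous functions on $U^-\cdot B^+$, and their signs separate the translates.

If a sequence in $X^+$ converges in $\Bs$, its coordinates $t_j$ are therefore bounded. The limit then has the form $p_1\cdots p_N\cdot B^+$ with $t_j\ge0$ and $0\le\theta_j\le\pi$. It is opposite to $B^+$, so all these inequalities are strict. Thus the limit lies in $X^+$.
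\end{proof}

In particular the $2^r$ thin cells are components. From now on $\Lambda$ is nonempty in types $B$, $C$, $F$. We call a point \emph{ordinary} if it lies in none of the above translates of $X^+$. The spaces $Y$ are as follows.

In type $B_n$ we have $L=SL_2$ and $Y=\{\theta\in(0,\pi)^n\mid\sum\theta_j\notin\frac\pi2+\pi\Z\}$. It has $n+1$ convex components, whose labels in $\tM$ are $m_n^k$ for $0\le k\le n$.

In type $F_4$ we take $\ii=(1234)^6$ with $\Lambda=\{3,4\}$. Then $L=SL_3$, with the word $(34)^6$.

In type $C_n$ we have $L=SL_n$, and the word represents the full twist in the braid group. Since the maximal compact subgroup of $G$ is $U(n)$, the group $\tM$ consists of the pairs $(P,k)$ with $P\subset\{1,\dots,n\}$, $k\in\Z$ and $|P|\equiv k\bmod2$. The operations are symmetric difference and addition. We have
\begin{equation}\label{e:Clabels}
\mu_j=(\{p\},1)\ \text{ if }\gamma_j=2\varepsilon_p,\qquad
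\mu_j=(\{p,p'\},0)\ \text{ if }\gamma_j=\varepsilon_p\pm\varepsilon_{p'}.
\end{equation}
By Lemma~\ref{l:label} the labels that occur are exactly those with $0\le k\le n$. The set $X^+$ is the locus $k=0$, and its other translate is the locus $k=n$.

\begin{prop}\label{p:comp}
Exclude the types $A_1,\dots,A_4$. The ordinary points with a given label form a connected or empty set. In types $C_n$ $(n\ge3)$ and $F_4$, so do the non-thin points of $Y$ with a given label. Outside types $G_2$, $B_3$, $C_3$ all these sets are nonempty, provided that for ordinary points in type $C_n$ we require $0<k<n$.
\end{prop}

\begin{proof}
These sets, with the thin cells and the convex components above, give a partition of $\Bs$ into open and closed pieces. It suffices to show that the number of nonempty pieces is at least the number in \eqref{e:count}. The total number of pieces is
\[
\begin{array}{ll}
2^r+2^{r+1}\ \text{ in types }A,D,E,&\quad 2^{n-1}(n+1)+2^{n+1}\ \text{ in type }B_n,\\
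4\cdot12+32\ \text{ in type }F_4,&\quad 2\cdot3\cdot2^{n-1}+(n-1)2^{n-1}\ \text{ in type }C_n,
\end{array}
\]
for $n\ge3$. In type $C_2$ there are $6+2$ pieces, all nonempty.

In types $A$, $D$, $E$ every piece is nonempty by Lemma~\ref{l:omega}(3). The same lemma applies to $Y$ in type $C_n$ for $n\ge4$. In type $B_n$ with $n\ge4$, consider the open cells whose short letters have sign $+1$. Their labels are those of the open cells of $D_n$ (see \ref{s:B}), and only $2^{n-1}$ of them are not ordinary. So the lemma applies again.

In types $G_2$, $B_3$, $C_3$, $F_4$ the Euler characteristics of the pieces are computed in Section~7, without using connectedness. Respectively $11$, $30$, $30$ and $80$ of them are nonzero.
\end{proof}

\section{A recursion for the classical types}

\subsection{The recursion}
Put $q=v^2$ and $z=v-v\inv$. Let $\mathcal H_n$ be the Hecke algebra of type $B_n$ with generators $T_0,\dots,T_{n-1}$, where $T_i^2=zT_i+1$ for $i>0$, and $T_0$ has eigenvalues $Q_1=1/A$ and $Q_2=1/B$. Define
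\[
\rho_n(A,B;q)=\tau(T_{w_0}\inv),\qquad\rho^*_n(A,B;q)=\tau(T_0T_{w_0}\inv).
\]
As in \eqref{e:hecke},
\begin{equation}\label{e:rho}
\rho_n=\sum_\si z^{|I\setminus I_0|}(A+B)^{|I_0|}(-AB)^{|K_0|},
\end{equation}
where the subscript $0$ selects the positions of the letter $0$. So $\rho_n\in\Z[z^2,A,B]$, and it is homogeneous of degree $n$ in $A,B$. Put
\begin{gather*}
Z=Z(A,B)=\sum_{n\ge0}\rho_n\frac{x^n}{n!},\qquad Z^*=\sum_{n\ge0}\rho^*_{n+1}\frac{x^n}{n!},\\
V_1=Z(q^2A,qB)Z(q^{-2}A,q\inv B),\qquad V_2=Z(qA,q^2B)Z(q\inv A,q^{-2}B).
\end{gather*}

\begin{thm}\label{t:toda}
The series $Z=1+(A+B)x+\cdots$ and $Z^*=1+\cdots$ are determined by
\[
ZZ''-(Z')^2=z^2\,\frac{A^3V_1-B^3V_2}{A-B},\qquad
Z(Z^*)'-Z'Z^*=z^2\,\frac{A^2V_1-B^2V_2}{A-B}.
\]
\end{thm}

The proof is in the spirit of Okounkov's Toda equation for Hurwitz numbers \cite{Ok}.

\begin{proof}
The coefficient of $x^n$ in these equations determines $\rho_{n+2}$ and $\rho^*_{n+2}$ from earlier terms. So we only have to prove that the equations hold.

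Let $L_1=T_0$ and $L_{k+1}=T_kL_kT_k$, so that $T_{w_0}=L_1\cdots L_n$. Let $p_n:\mathcal H_{n+1}\to\mathcal H_n$ be the bimodule map which kills the $T_w$ outside $\mathcal H_n$. For $y\in\mathcal H_n$ one checks on the standard basis that $p_n(T_ny)=p_n(yT_n)=0$ and $p_n(T_nyT_n)=p_{n-1}(y)$. Since $L_{n+1}\inv=(T_n-z)L_n\inv(T_n-z)$, induction gives
\begin{equation}\label{e:cond}
p_n(L_{n+1}\inv)=A+B+z^2(L_1\inv+\dots+L_n\inv).
\end{equation}

We have $\tau=\sum_\pi\psi_\pi/S_\pi$, summed over bipartitions $\pi=(\pi^1,\pi^2)$, where $\psi_\pi$ is the character and $S_\pi$ the Schur element. Symmetric functions of the $L_k$ act by evaluation at the residues $Q_sq^{\rm content}$ of the boxes of the $\pi^s$. Let $w_\pi$ be the scalar by which $T_{w_0}\inv$ acts, divided by $S_\pi$. Choose large $l_1,l_2$ and put $u_s=Q_sq^{-l_s}$. Attach to $\pi$ the points $\xi=u_sq^b$, where $b=\pi^s_i+l_s-i$ runs over the beta numbers. The formula of Geck, Iancu and Malle \cite{GIM} gives
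\begin{equation}\label{e:weight}
w_\pi=C\,\Delta(\xi)\prod_{\xi}w(\xi),\qquad
w(u_s)=1,\quad\frac{w(\xi)}{w(\xi/q)}=\frac{(1-q)u_1u_2}{\xi(\xi-u_1)(\xi-u_2)}.
\end{equation}
Here $\Delta$ is the Vandermonde determinant, and $C$ does not depend on $\pi$ or $n$. The formula is usually stated for $l_1=l_2$. Increasing $l_1$ adds the point $u_1/q$, and the new factors $\xi-u_1/q$ of $\Delta$ compensate for the change in $w$ up to a constant. So it holds in general.

Refine $Z$ to the series
\[
Z(x_1,x_2)=\sum_\pi w_\pi\prod_{s=1}^2\frac{\dim\pi^s}{|\pi^s|!}\,x_s^{|\pi^s|},
\]
and write $\partial_s=\partial/\partial x_s$. Let $\bar Z$ be the same series with each term multiplied by the sum of the inverse residues. The eigenvalue $Q_s$ of $T_0$ has multiplicity $\psi_\pi(1)|\pi^s|/n$. So on the diagonal $x_1=x_2=x$ we recover $Z$, and $Z^*=(Q_1\partial_1+Q_2\partial_2)Z$. By \eqref{e:cond}, on the diagonal we also have
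\begin{equation}\label{e:string}
Z'=(A+B)Z+z^2\bar Z,\qquad (Z^*)'=(A+B)Z^*+z^2(Q_1\partial_1+Q_2\partial_2)\bar Z.
\end{equation}

Now fix $u_1,u_2$ and set
\[
F_{s,k}=\sum_{b\ge0}w(u_sq^b)\,(u_sq^b)^k\,\frac{x_s^b}{b!}.
\]
Let $D^c_{l_1,l_2}$ be the determinant with entries $\partial_s^jF_{s,k}$. Its rows are indexed by $(s,j)$ with $0\le j<l_s$, and its columns by $c\le k<c+l_1+l_2$. Expand it by multilinearity in the rows, and use \eqref{e:weight} and the formula $\dim\pi^s/|\pi^s|!=\det(1/(\pi^s_i-i+j)!)$. Up to degree $\min(l_1,l_2)$, the result is a nonzero constant times $Z(q^cx_1,q^cx_2)$, taken at $Q_s=u_sq^{l_s}$.

Let $D=D^0_{l_1,l_2}$, and let $\bar D$ be obtained by replacing the column $k=0$ with the column $k=-1$. This multiplies each term by $\sum\xi\inv$, which is a constant plus $1-q$ times the sum of the inverse residues. Apply the Desnanot--Jacobi identity to $D^{-1}_{l_1+1,l_2}$, using the rows $(1,l_1-1),(1,l_1)$ and the columns $-1,0$. It gives
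\[
D\,\partial_1\bar D-\bar D\,\partial_1D=\pm D^{-1}_{l_1+1,l_2}D^{1}_{l_1-1,l_2}.
\]
Scaling $x_1,x_2$ has the same effect on $Z$ as scaling $A,B$, and $l_1,l_2$ are arbitrarily large. Hence $Z\partial_1\bar Z-\bar Z\partial_1Z$ is a constant multiple of $V_1$. Evaluating at the origin, the constant is $A^2/S_{((1),\emptyset)}=A^3/(A-B)$. By symmetry $Z\partial_2\bar Z-\bar Z\partial_2Z=-B^3V_2/(A-B)$. Add these two identities with coefficients $(1,1)$, and then with coefficients $(Q_1,Q_2)$. By \eqref{e:string} the results are the two stated equations.
\end{proof}

Write $\log Z=\sum\kappa_nx^n/n!$, and let $h_k$ be the complete symmetric polynomials in $A,B$. Then $\kappa_1=h_1$ and $\kappa_2=z^2h_2$. At $q=\iota$ the recursion continues with
\[
\kappa_3=8h_3+4ABh_1,\qquad\kappa_4=-32h_4-40ABh_2-24A^2B^2.
\]
The first values are
\begin{equation}\label{e:values}
\begin{gathered}
\rho_n(1,0;\iota)=1,-1,3,1,-7,-33\quad(n=1,\dots,6),\\
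\rho_n(1,1;\iota)=2,-2,12,-4\quad(n=1,\dots,4),\\
\rho_4(1,-1;\iota)=\rho_5^*(1,-1;\iota)=-4.
\end{gathered}
\end{equation}

\subsection{The solution at $q=-1$}

\begin{prop}\label{p:elliptic}
Let $f,g,h$ be the power series with constant term $1$ satisfying
\[
f'=-2Bgh,\qquad g'=-2Afh,\qquad h'=-2(A+B)fg,
\]
and let $y=A^2+B^2+ABh^2$. At $q=-1$ we have $Z(A,-B)=fZ(A,B)$ and
\[
(\log Z)''=-4y,\qquad (y')^2=16(y-A^2)(y-B^2)(y-A^2-B^2).
\]
\end{prop}

\begin{proof}
Differentiation shows that $y-A^2=B(A+B)g^2$ and $y-B^2=A(A+B)f^2$. This gives the equation for $y'$, and also $(A-B)y=A^3f^2-B^3g^2$. The same relations show that replacing $B$ by $-B$ replaces $(f,g,h)$ by $(1/f,h/f,g/f)$. Hence
\[
y(A,B)-y(A,-B)=B(A+B)g^2+B(A-B)h^2/f^2=\tfrac14(\log f)''.
\]
Define $\hat Z=1+(A+B)x+\cdots$ by $(\log\hat Z)''=-4y$. Then $\hat Z(A,-B)=f\hat Z$, and by symmetry $\hat Z(-A,B)=g\hat Z$. So $\hat Z$ satisfies the recursion of Theorem~\ref{t:toda}, and $\hat Z=Z$.
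\end{proof}

Put $\ell_m=\rho_m(\frac{1+\iota}2,\frac{1-\iota}2;-1)$. By the proposition, $y=-\frac14(\log\sum\ell_mx^m/m!)''$ is the lemniscatic elliptic function with
\[
(y')^2=16y^3+4y,\qquad y(0)=\tfrac12,\qquad y'(0)=-2.
\]
Thus $\ell_0,\ell_1,\ldots=1,1,-1,3,1,-7,-33,\dots$.

\subsection{The traces}
Define Hermite polynomials by
\[
\sum_nH_n(a,c)\frac{x^n}{n!}=e^{ax+cx^2/2}.
\]

\begin{prop}\label{p:classical}
Let $n=2m+j$ with $j\in\{0,1\}$. Then
\begin{gather*}
e(A_{n-1})=2^mH_m(2j+1,4),\qquad b(A_{n-1})=2^{m/2}\ell_m,\\
e(B_n)=e(C_n)=2^nH_n(1,1),\qquad e(D_n)=2^{2m}H_{2m}(2j,1).
\end{gather*}
Moreover $(-1)^{\binom n2}b(D_n)$ equals $\rho_n(1,-1;\iota)$ if $n$ is even, and $\rho_n^*(1,-1;\iota)$ if $n$ is odd.
\end{prop}

\begin{proof}
At $(A,B)=(1,-1)$ we have $T_0^2=1$. The algebra $\mathcal H_n$ then contains the Hecke algebra of $D_n$, and the two longest elements differ by $T_0^n$. So $R(D_n)$ is $\rho_n$ or $\rho_n^*$ according to the parity of $n$. This gives $b(D_n)$.

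At $q=-1$, Proposition~\ref{p:elliptic} gives
\[
Z(1,-1)=e^{-2x^2},\qquad Z(1,1)=e^{-2x^2}(\cos2x+\sin2x).
\]
Theorem~\ref{t:toda} then gives $Z^*(1,-1)=e^{-2x^2}\cos4x$. By \eqref{e:rho} we have $e(B_n)=(-1)^{\binom n2}\rho_n(1,1;-1)$. The values of $e(B_n)$ and $e(D_n)$ follow.

For type $A$ we claim that
\begin{equation}\label{e:typeA}
R(A_{n-1})=\Bigl(\frac z{v+v\inv}\Bigr)^m\rho_m(v^{2j+1},v^{-2j-1};q^2).
\end{equation}
Let $\pi$ be a partition of $n$ with $l$ beta numbers $b$, where $l$ is even and large. By the hook formula, $1/S_\pi$ is a constant times $\Delta(q^b)\prod_b\prod_{k=1}^b\frac{1-q}{1-q^k}$. The trace of $T_{w_0}\inv$ is $\psi_\pi(w_0)v^{-c(\pi)}$, where $c(\pi)$ is the sum of the contents \cite[Chapters 9, 10]{GP}.

By the Murnaghan--Nakayama rule, $\psi_\pi(w_0)=0$ unless $\pi$ has $2$-core $(j)$. In that case it is, up to sign, the dimension of the $\mathcal H_m$-module indexed by the $2$-quotient. Adding a domino moves a beta number from $b-2$ to $b$, and changes the sign exactly when another beta number is passed. The sign is therefore absorbed by listing the even beta numbers first in $\Delta$. Put $u_1=v^{-2l-1}$, $u_2=qu_1$ and $\xi=u_1q^b$. The move multiplies the factors other than $\Delta$ and the dimension by
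\[
\frac{(1-q)^2}{\xi(1-q^b)(1-q^{b-1})}=\frac{1-q}{1+q}\cdot\frac{(1-q^2)u_1u_2}{\xi(\xi-u_1)(\xi-u_2)}.
\]
Compare this with \eqref{e:weight} for the parameter $q^2$, taking $l_1=l/2+j$ and $l_2=l/2-j$. Then $\{Q_1,Q_2\}=\{v^{\pm(2j+1)}\}$, and the core has weight $1$. Since $N\equiv m\bmod2$, this proves \eqref{e:typeA}.

Setting $v=e^{\pi\iota/4}$ gives $b(A_{n-1})$. For $e(A_{n-1})$ we let $v\to\iota$. Since $z^2$ divides $q^k+q^{-k}-2$, induction in Theorem~\ref{t:toda} shows that $z^{2k-2}$ divides $\kappa_k$. With the parameters of \eqref{e:typeA}, this means that $\kappa_k$ is divisible by $(v+v\inv)^{2k-2}$. So $\kappa_k/(v+v\inv)^k$ tends to $0$ for $k\ge3$. For $k=1,2$ the limits are $(-1)^j(2j+1)$ and $4$. Now apply \eqref{e:hecke}.
\end{proof}

\section{Traces in the exceptional types}

The list of subexpressions in \cite[\S3]{MR} gives $R(G_2)=z^6+4z^4+3z^2$. For the other types we use character values of a periodic braid, a method also used in \cite{GLTW}.

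Let $r'$ be the dimension of the $(-1)$-eigenspace of $w_0$. Since $w_0$ is a product of $|I|$ reflections,
\[
\sum_\si q^{|K|}(1-q)^{|I|}=(1-q)^{r'}P(q),
\]
where $P$ is a palindromic polynomial of degree $N-r'$. We have $e(\Phi)=2^{r'}P(-1)$. In type $E$ the number $N-r'$ is divisible by $8$, so $b(\Phi)=2^{r'/2}P(\iota)$.

Let $d_i$ be the degrees of $W$. Let $D_\psi(q)$ be the generic degree of $\psi\in\operatorname{Irr}W$, with valuation $a_\psi$ and degree $A_\psi$. The trace of $T_{w_0}\inv$ on the corresponding module is $\psi(w_0)v^{a_\psi+A_\psi-N}$ \cite[Chapter 9]{GP}. So \eqref{e:hecke} gives
\[
P(q)=\frac{(1-q)^{r-r'}\,\Omega}{\prod_i(1-q^{d_i})},\qquad
\Omega=\sum_\psi\psi(w_0)\,q^{(a_\psi+A_\psi)/2}D_\psi(q).
\]
We need $\Omega$ only up to degree $(N-r')/2$. In types $F_4,E_6,E_7,E_8$ this involves only characters with $a_\psi\le2,3,5,8$ respectively. With $t=q^2$, the generic degrees in \cite[Chapter 13]{Ca} give
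\begin{align*}
\Omega_{F_4}={}&1+5t^5+\cdots,\\
\Omega_{E_6}={}&1-2q^7-2q^{10}+2q^{11}+4q^{12}+2q^{13}+2q^{14}+6q^{15}+3q^{16}+\cdots,\\
\Omega_{E_7}={}&1-7t^5-7t^7+20t^8-t^9+26t^{10}+5t^{11}-17t^{12}-30t^{13}-92t^{14}+\cdots,\\
\Omega_{E_8}={}&1-8t^8-8t^{11}+27t^{13}-8t^{14}+35t^{15}+27t^{16}-t^{17}+42t^{18}\\
&-50t^{19}+29t^{20}-35t^{21}-378t^{22}+65t^{23}-90t^{24}+44t^{25}\\
&+395t^{26}-146t^{27}+674t^{28}+\cdots.
\end{align*}
Dividing, we obtain the coefficients of $P$ up to and including the middle one. They are listed in powers of $q$ for $E_6$, and in powers of $t$ otherwise.
\begin{align*}
F_4:\quad&1,1,1,2,3,8;\\
E_6:\quad&1,-2,2,-2,2,-1,1,-4,7,-7,5,-1,2,-5,8,-8,7;\\
E_7:\quad&1,1,1,2,3,-3,-1,-6,9,5,21,29,17,11,-45;\\
E_8:\quad&1,1,1,1,2,2,3,4,-3,-2,0,-7,-12,17,4,26,50,63,79,\\
&81,131,124,-153,-71,-61,73,171,198,579.
\end{align*}
As a check, $P(1)=24,3,135,2025$. These are the numbers of sets of $r'$ orthogonal reflections with product $w_0$, as they should be (compare \cite{Bl}). We conclude:
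\begin{equation}\label{e:exc}
\begin{array}{c|ccccc}
&G_2&F_4&E_6&E_7&E_8\\ \hline
e&12&384&1968&17280&518400\\
b&-2&&-4&-168\sqrt2&-240
\end{array}
\end{equation}

In type $F_4$ we also need two parameters, $q$ for a long reflection $s$ and $Q$ for a short reflection $s'$. Then
\[
Q^6R(F_4)=\sum_\psi\psi(w_0)\,q^{-6\psi(s)/\psi(1)}\,Q^{6-6\psi(s')/\psi(1)}\big/S_\psi(q,Q)
\]
is a palindromic polynomial of degree $12$ in $Q$. The Schur elements are tabulated in \cite[Chapter 11]{GP}. Modulo $Q^7$ only the eight characters with $\psi(s')>0$ contribute. At $q=\iota$ their contributions, grouped by dimension, are
\[
\begin{array}{c|l}
1,1&1+Q^2-2Q^3+4Q^4-2Q^5+Q^6\\
2&2-4Q+2Q^2+2Q^6\\
4,4&-4Q^4+8Q^5-4Q^6\\
8&-8Q^4-8Q^6\\
9,9&9Q^6.
\end{array}
\]
The coefficients up to the middle are therefore $3,-4,3,-2,-8,6,0$. Let $d$ be $\sqrt2$ on long roots and $2$ on short roots. Putting $Q=-1$, and using \eqref{e:rho} for $B_n$, we get
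\begin{equation}\label{e:mixed}
E(F_4;d)=-4,\qquad E(B_n;d)=(-1)^{\binom n2}\rho_n(1,1;\iota).
\end{equation}
In particular $E(B_4;d)=-4$ by \eqref{e:values}.

\section{The Euler characteristics of the components}

By \eqref{e:chi} and Proposition~\ref{p:comp}, the two lifts $\la,\ep\la$ of an element of $M$ give a \emph{pair} of pieces, with Euler characteristics
\begin{equation}\label{e:pair}
\tfrac12(a+\beta)-u\qquad\text{and}\qquad\tfrac12(a-\beta)-u'.
\end{equation}
Here $a=a(\bar\la)$ and $\beta=\beta(\la)$, while $u,u'$ are the contributions of the points that are not ordinary. In type $C$ we use \eqref{e:pair} for $Y$ instead, and $u,u'$ count its thin cells. It remains to compute these numbers.

Let $M_0\subset M$ be the image of the set $\Gamma*1$ of thin labels. It is the image of the coweight lattice under $1-w_0$. In types $A$, $D$, $E$, $G$, Lemma~\ref{l:omega} has the following consequence.
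\begin{itemize}
\item[$(*)$] Suppose $\omega(1)^2=1/|M_0|$. Then $\beta$ vanishes off $M_0$. Each element of $M_0$ has exactly one thin lift $\la$, and for it $\beta(\la)=b(\Phi)\omega(1)$, $u=2^r/|M_0|$ and $u'=0$.
\end{itemize}

In the classical types we evaluate \eqref{e:a} by the identity
\begin{multline}\label{e:herm}
\sum_{S\subset\{1,\dots,n\}}(-1)^{|S\cap P|}H_{|S|}(x,c)H_{n-|S|}(x',c)\\
=H_{|P|}(x'-x,2c)\,H_{n-|P|}(x'+x,2c).
\end{multline}
Indeed, for $c>0$ both sides are the expectation of $(U'-U)^{|P|}(U'+U)^{n-|P|}$, where $U,U'$ are independent normal variables with means $x,x'$ and variance $c$. From now on $H_n(x)$ means $H_n(x,2)$.

\subsection{Type $A_{n-1}$}\label{s:A}
Let $m=\lfloor n/2\rfloor$. An element of $M$ is a diagonal sign matrix. Let $p$ be the number of pairs $\{k,n+1-k\}$ on which its two entries differ. Then $M_0$ is given by $p=0$ and has order $2^m$. A character of $M$ is a subset $S$ taken up to complement. Its subsystem is $A_{|S|-1}\times A_{n-|S|-1}$, whose Weyl group contains $w_0$ exactly when $w_0S=S$. Now \eqref{e:a}, \eqref{e:herm} and Proposition~\ref{p:classical} give the values of $a$ in Table I.

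The algebra $\mathcal A$ is the even part of the Clifford algebra on generators $\mathbf e_1,\dots,\mathbf e_n$. It contains $\operatorname{Spin}(n)$, with $g_i=\dot s_i$, and so $\omega\inv=\dot w_0$. For the principal $\mathfrak{sl}_2$ we have $\dot w_0=\exp\frac\pi2(f-e)$, because $\exp(tf)$ is totally positive for $t>0$. Thus $\dot w_0$ is reached by rotating in $m$ orthogonal planes through the angles $(n+1-2k)\pi/2$, $1\le k\le m$.

If $n=2m$ it follows that
\[
\omega(1)=\prod_{k=1}^m\cos\frac{(2k-1)\pi}4=\pm2^{-m/2},
\]
with the minus sign exactly when $m\equiv2\bmod4$. So $(*)$ applies.

If $n=2m+1$, then $\dot w_0$ acts as a reflection in each plane $\langle\mathbf e_k,\mathbf e_{n+1-k}\rangle$. It is therefore $\pm\prod_k(\mathbf e_k\pm\mathbf e_{n+1-k})/\sqrt2$, possibly multiplied by $\mathbf e_{m+1}$. So $\omega$ takes the values $\pm2^{-m/2}$ where $p=m$, and vanishes elsewhere. Conjugation by $\mathbf e_1\mathbf e_n$ changes the sign of $\dot w_0$. Hence $\ep$ is a thin label, and $u=u'=2^{m-1}$ on $M_0$.

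We shall also need the element $\zeta_n=\dot w_0^2\in\mathcal A$. The same angles show that
\begin{equation}\label{e:zeta}
\zeta_n=(-1)^{(n^2-1)/8}\quad(n\text{ odd}),\qquad\zeta_n=\pm\mathbf e_1\cdots\mathbf e_n\quad(n\text{ even}).
\end{equation}
Put $\eta_n=(-1)^{\binom n2}\zeta_k$, where $k$ is the odd one of $n-1$ and $n$. Explicitly, $\eta_n=1$ for $n\equiv0,1,3,6\bmod8$, and $\eta_n=-1$ otherwise.

\subsection{Type $D_n$}
The element $c=m_{n-1}\inv m_n$ is a central involution, and $M/\langle c\rangle$ is the group of even subsets $P\subset\{1,\dots,n\}$. Put $p=|P|$ for even $n$, and $p=|P\setminus\{n\}|$ for odd $n$. The group $M_0$ consists of the four elements for which $p$ is smallest or largest.

A character of $M$ with $\delta(c)=-1$ has subsystem $A_{n-1}$ and does not contribute to \eqref{e:a}. The other characters are subsets $S$ taken up to complement, with subsystem $D_{|S|}\times D_{n-|S|}$. If we arrange that $n\notin S$, the condition on $w_0$ is that $|S|$ is even. Since $H_k(0,1)=0$ for odd $k$, identity \eqref{e:herm} gives Table I.

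Use the reduced word $\prod_{k=1}^{n-1}(s_k\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_k)$. When $c=\pm1$ we have $g_n=g_{n-1}^{\pm1}$, and the word becomes the full twist on $n$ or on $n-1$ strands. Hence
\begin{equation}\label{e:omegaD}
\omega=\frac{1+c}2\,\zeta_n\inv+\frac{1-c}2\,\zeta_{n-1}\inv.
\end{equation}
So $\omega(1)=\frac12(-1)^{\binom n2}\eta_n$, and $(*)$ applies.

\subsection{Type $B_n$, $n\ge3$}\label{s:B}
Here $c=m_n$ is a central involution. Use the reduced word $\prod_{k=1}^n(s_k\cdots s_n\cdots s_k)$, and move the factors $\dot s_n$ to the right. The long letters become the above word for the long root subgroup $D_n$, whose last generator is $\dot s_n\dot s_{n-1}\dot s_n\inv$. So $\tM$, $c$, $\omega$ and the $\mu_j$ of the long letters are those of $D_n$. We put $p=|P|$ for all $n$.

The characters contributing to \eqref{e:a} are those with $\delta(c)=1$. Their subsystems are $B_{|S|}\times B_{n-|S|}$, which gives Table I. If $\delta(\ep)=-1$, then $\Psi_\delta$ is $B_n$ or $D_n$ according as $\delta(c)$ is $1$ or $-1$. Therefore
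\[
\beta=E(B_n;d)\,\frac{1+c}2\,\zeta_n\inv+b(D_n)\,\frac{1-c}2\,\zeta_{n-1}\inv,
\]
where the second term is omitted for odd $n$.

For $t\in\Gamma$ with $t_n=1$, the label $t*1$ is a thin label of $D_n$, and it lies over $1$ and over $c$ equally often. By \eqref{e:omegaD} and Lemma~\ref{l:omega}(1) it is $1$ or $\ep^{n-1}c$. The $2^{n-1}(n+1)$ contractible components in the translates of $X^+$ have labels $c^k(t*1)$ with $0\le k\le n$. This gives the values of $u$ and $u'$ in Table II.

\subsection{Type $C_n$}
Take $\delta(P,k)=(-1)^{|P\cap S|}t^k$, where $|t|=1$ and $t\ne\pm1$. By \eqref{e:Clabels} its subsystem is $C_{|S|}\times C_{n-|S|}$. The function $d$ is $2$ on the short roots, and $|1-t|$, $|1+t|$ on the long roots of the two factors. Put $\varphi_n(t)=(-1)^{\binom n2}\rho_n(1,t;-1)$. Since $(1\pm t)^2/|1\pm t|^2=\pm t$, Theorem~\ref{t:fourier} and \eqref{e:rho} give $\delta(\Xi)=\varphi_{|S|}(-t)\varphi_{n-|S|}(t)$. Inverting, with $p=|P|$,
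\begin{equation}\label{e:C}
\chi_{(P,k)}=a_n(p,k):=2^{-n}[t^k]\sum_{i,j}(-1)^i\binom pi\binom{n-p}j\varphi_{i+j}(-t)\,\varphi_{n-i-j}(t).
\end{equation}
Proposition~\ref{p:elliptic} gives $\varphi_0=1$, $\varphi_1=1+t$, $\varphi_2=3+2t+3t^2$,
\[
\varphi_3=11+5t+5t^2+11t^3,\qquad\varphi_4=25+28t+54t^2+28t^3+25t^4.
\]

The loci $k=0$ and $k=n$ are both homotopy equivalent to $Y$, so the function $a$ for $Y$ is $a_n(p,0)$. By \eqref{e:rho}, the polynomial $R$ for the word of $Y$ is $\rho_n(1,0;q)$. For $n\ge3$, Lemma~\ref{l:omega} thus gives $\beta=(-1)^{\binom n2}\rho_n(1,0;\iota)\zeta_n\inv$ on $Y$. The $2^{n-1}$ thin cells of $Y$ have labels $t(\zeta_n)\zeta_n\inv$. By \eqref{e:zeta} these are all $1$ for odd $n$, and are $1$ and $\ep$ equally often for even $n$.

\subsection{The exceptional types}
We identify $\widehat M$ with the weight lattice modulo $2$. The subsystems contributing to \eqref{e:a}, and the resulting values of $a$, are as follows. Multiplicities are in parentheses.
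\[
\begin{array}{c|l|l}
&\Psi_\delta&a\\ \hline
G_2&G_2\ (1),\ A_1A_1\ (3)&6\ (1),\ 2\ (3)\\
F_4&F_4\ (1),\ C_4\ (3),\ B_3A_1\ (12)&102\ (1),\ 38\ (3),\ 14\ (12)\\
E_6&E_6\ (1),\ D_5\ (3),\ A_5A_1\ (12)&102\ (4),\ 50\ (12),\ 20\ (48)\\
E_7&E_7\ (1),\ D_6A_1\ (63)&1080\ (2),\ 120\ (126)\\
E_8&E_8\ (1),\ E_7A_1\ (120),\ D_8\ (135)&32400\ (1),\ 2160\ (120),\ 1680\ (135)
\end{array}
\]
In type $E_6$ the contributing characters are the sixteen fixed by $w_0$. They come from the lattice $D_4$ in its $(-1)$-eigenspace. In type $E_7$ the omitted subsystems are $E_6$ and $A_7$, whose Weyl groups do not contain $-1$.

In the first four rows, each initial segment of the list of characters is a subgroup, so \eqref{e:a} is a combination of indicator functions of annihilators. In type $E_8$, the sum of the $120$ characters of type $E_7A_1$ is $8$ at the class of a root and $-8$ at the other nonzero classes. In every row the first value of $a$ is the value on $M_0$.

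\subsubsection*{Types $G_2$ and $E$}
By Lemma~\ref{l:omega}(2), conjugation by $\omega$ permutes the $m_i$ as $-w_0$ permutes the simple roots. In types $G_2$, $E_7$, $E_8$ it follows that $\omega$ is central. The centre of $\mathcal A$ is spanned by lifts of $M_0$, on which $|\omega|$ is constant, so $(*)$ applies.

In types $E_6$ and $E_8$, $\mathcal A\otimes\C$ is a matrix algebra. For any product $g$ of the $g_i$, the trace of conjugation by $g$ on $\mathcal A$ is therefore $2^rg(1)^2$. For $g=\omega\inv$ in type $E_6$ this trace is $16$. So $\omega(1)^2=\frac14$, and $(*)$ applies again.

To find the sign of $\omega(1)$, let $x=\prod_i(1+m_i)$ in bipartite order. Then $x(1)=1$, and $x^{h/2}=2^{N/2}\omega\inv$, where $h$ is the Coxeter number. If $y\in\mathcal A$ has integer coefficients, then $2^ry(1)$ is the trace of left multiplication by $y$, an integer matrix. Hence $y^p(1)\equiv y(1)\bmod p$ for every odd prime $p$.
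\begin{itemize}
\item In type $G_2$ we have $x^3(1)=\pm8\equiv1\bmod3$, so $\omega(1)=-1$.
\item In type $E_6$, $36$ elements of $M$ have lifts of order $4$, so $x^2(1)=28-36$. Then $x^6(1)=\pm2^{17}\equiv1\bmod3$, and $\omega(1)=-\frac12$.
\item In type $E_7$ we have $x^9(1)=\pm2^{31}\equiv1\bmod3$, so $\omega(1)=-1/\sqrt2$.
\item In type $E_8$ the fifth power of a Coxeter element has characteristic polynomial $(T^2-T+1)^4$, so it fixes only the identity of $M$. Hence $x^5(1)=\pm2^{16}$, and reduction modulo $5$ gives the plus sign. Then $x^{15}(1)=\pm2^{60}\equiv1\bmod3$, and $\omega(1)=1$.
\end{itemize}
By \eqref{e:exc}, the values of $(\beta,u)$ on $M_0$ in types $G_2,E_6,E_7,E_8$ are
\[
(2,4),\qquad(2,16),\qquad(168,64),\qquad(-240,256).
\]

\subsubsection*{Type $F_4$}
Here $\tM$ is the direct product of a quaternion group and a four-group $M'$. The quaternion units are $\mathsf i=m_1$, $\mathsf j=m_2$, $\mathsf k=\mathsf{ij}$, and $M'$ is generated by $\mathsf a=m_3$, $\mathsf b=m_4$. The value $a=38$ occurs on $M'\setminus\{1\}$. Conjugation by $\dot s_1\dot s_2\dot s_3\dot s_4$ sends $\mathsf i,\mathsf j,\mathsf a,\mathsf b$ to $\mathsf j,\mathsf{ka},\mathsf b,\mathsf{ab}$. So the $\mu_j\inv$ for the long letters of $(1234)^6$ are
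\[
\mathsf{i,\ k,\ j,\ ia,\ ka,\ jb,\ iab,\ kb,\ ja,\ ib,\ kab,\ jab}.
\]
Multiplying quaternions gives $\omega=1$ when $\mathsf a=\mathsf b=1$, and $\omega=-1$ for the other three choices of signs. The subsystem is $F_4$ in the first case and $B_4$ in the others. By \eqref{e:mixed},
\[
\beta=-4\omega=2-2(\mathsf a+\mathsf b+\mathsf{ab}).
\]

For the word $(34)^6$ of $Y$, the three characters of $S_3$ give
\[
R=\frac{q^{-6}+q^9}{(1+q)(1+q+q^2)}+\frac{2q}{1+q+q^2}.
\]
This is $13$ at $q=-1$ and $3$ at $q=\iota$. A nontrivial character of $M'$ leads to the word of length $4$ in type $A_1$, for which $E=5$. So on $Y$ the values of $a$ are $7,2,2,2$. Moreover $\omega=\zeta_3^{-2}=1$, so $\beta=3$, and the four thin cells have label $1$. Thus $Y$ has eleven pieces of Euler characteristic $1$ and one of Euler characteristic $2$.

The group $\Gamma$ acts through conjugation by $\tM$, which centralizes $M'$ and $\dot w_0$. So the four translates of $X^+$ contribute $28+8(\mathsf a+\mathsf b+\mathsf{ab})$ to $\Xi$. The ordinary pairs are therefore $(24,50)$ once, $(10,20)$ three times and $(7,7)$ twelve times.

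\subsection{The result}
In types $G_2$, $B_3$ and $C_3$ the formulas above give the value $0$ for one, two and two pieces respectively. The other $11$, $30$ and $30$ pieces have nonzero Euler characteristic, as do all $80$ pieces in type $F_4$. This completes the proof of Proposition~\ref{p:comp}, and shows that those five pieces are empty. In types $A_1,\dots,A_4$ all components are contractible \cite[Theorem 1]{AS}. We have proved the following.

\begin{thm}\label{t:main}
The Euler characteristics of the connected components of $\Bs$ are as follows.
\begin{enumerate}
\item In types $A_1,\dots,A_4$ and $C_2$ they all equal $1$. In the exceptional types and in types $B_3$, $C_3$ they are listed in Table III.
\item In types $A_r$ $(r\ge5)$ and $B_r$, $C_r$, $D_r$ $(r\ge4)$ the components consist of:
\begin{enumerate}
\item $2^r$ contractible components, or $2^{r-1}(r+1)$ in type $B_r$;
\item pairs of components with Euler characteristics $\frac12(a+\beta)-u$ and $\frac12(a-\beta)-u'$, where the pairs and $a$ are given by Table I, and $\beta,u,u'$ by Table II;
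\item in type $C_n$, for each $0<k<n$ and $p\equiv k\bmod 2$, a further $\binom np$ components with Euler characteristic $a_n(p,k)$, given by \eqref{e:C}.
\end{enumerate}
\end{enumerate}
Here $\sum H_k(y)x^k/k!=e^{yx+x^2}$. The numbers $\rho_n$, $\rho^*_n$ and $\ell_m$ are determined by Theorem~\ref{t:toda} and Proposition~\ref{p:elliptic}, and the sign $\eta_n$ is defined in \ref{s:A}.
\end{thm}

\begin{center}
Table I. The pairs of components in the classical types.
\nopagebreak

\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Type&Number of pairs for each $p$&$a$\\ \hline
$A_{2m-1}$&$2^m\binom mp$, $p$ even&$H_p(0)H_{m-p}(1)$\\
$A_{2m}$&$2^m\binom mp$&$H_p(1)H_{m-p}(2)$\\
$B_n$&$2\binom np$, $p$ even&$\frac12H_p(0)H_{n-p}(2)$\\
$C_n$&$2\binom np$, $p$ even&$a_n(p,0)$\\
$D_n$, $n$ even&$2\binom np$, $p$ even&$\frac12H_p(0)H_{n-p}(0)$\\
$D_n$, $n$ odd&$2\binom{n-1}p$&$\frac12H_p(2)H_{n-1-p}(2)$
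\end{tabular}

\bigskip
Table II. The cases in which $\beta,u,u'$ need not all vanish.\\
The sign in the first row is minus exactly when $m\equiv2\bmod4$.
\nopagebreak

\medskip
\begin{tabular}{l|c|c|c|c}
Type&$p$&$\beta$&$u$&$u'$\\ \hline
$A_{2m-1}$&$0$&$\pm\ell_m$&$2^{m-1}$&$0$\\
$A_{2m}$&$0$&$0$&$2^{m-1}$&$2^{m-1}$\\
&$m$&$\ell_m$&$0$&$0$\\
$B_n$, $n$ odd&$0$&$\frac12\eta_n\rho_n(1,1;\iota)$&$2^{n-2}(n+1)$&$0$\\
$B_n$, $n$ even&$0$&$\frac12\eta_n\rho_n(1,-1;\iota)$&$2^{n-3}(n+2)$&$2^{n-3}n$\\
&$n$&$\frac12\rho_n(1,1;\iota)$&$0$&$0$\\
$C_n$, $n$ odd&$0$&$\eta_n\rho_n(1,0;\iota)$&$2^{n-1}$&$0$\\
$C_n$, $n$ even&$0$&$0$&$2^{n-2}$&$2^{n-2}$\\
&$n$&$\rho_n(1,0;\iota)$&$0$&$0$\\
$D_n$, $n$ even&$0,\ n$&$\frac12\eta_n\rho_n(1,-1;\iota)$&$2^{n-2}$&$0$\\
$D_n$, $n$ odd&$0,\ n-1$&$\frac12\eta_n\rho^*_n(1,-1;\iota)$&$2^{n-2}$&$0$
\end{tabular}

\bigskip
Table III. The exceptional types and some small classical types.
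\nopagebreak

\medskip
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|l|r}
Type&Euler characteristic (number of components)&$\chi(\Bs)$\\ \hline
$G_2$&1 (10), 2 (1)&12\\
$F_4$&1 (44), 2 (4), 7 (24), 10 (3), 20 (3), 24 (1), 50 (1)&384\\
$E_6$&1 (64), 10 (96), 25 (24), 36 (4), 50 (4)&1968\\
$E_7$&1 (128), 60 (252), 456 (2), 560 (2)&17280\\
$E_8$&1 (256), 840 (270), 1080 (240), 15824 (1), 16320 (1)&518400\\ \hline
$B_3$, $C_3$&1 (28), 2 (2)&32\\
$B_4$&1 (40), 2 (2), 3 (24), 4 (2), 8 (2), 10 (2)&160\\
$C_4$&0 (2), 1 (42), 2 (12), 5 (14), 12 (2)&160\\
$D_4$&0 (4), 1 (40), 2 (4)&48\\
$D_5$&1 (32), 9 (24), 10 (32), 12 (4), 18 (4)&688\\
$A_5$&1 (88), 2 (8)&104\\
$A_6$&1 (64), 2 (8), 3 (96), 5 (8), 6 (16)&504
\end{tabular}
\end{center}

\begin{rems}
(1) Negative values occur. We have $\varphi_k(0)=1,1,3,11,25,201,299$ for $0\le k\le6$, so $a_6(6,0)=-31$. Since $\rho_6(1,0;\iota)=-33$, the pairs with $p=6$ in type $C_6$ have Euler characteristics $-32$ and $1$.

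(2) The spaces $\Bs$ for the dual types $B_4$ and $C_4$ have the same number of components and the same Euler characteristic. Table III shows that they are not homotopy equivalent.

(3) When $w_0=-1$, inspection of Proposition~\ref{p:classical} and \eqref{e:exc} shows that $\chi(\Bs)$ is $2^r$ times the number of sets of $r$ mutually orthogonal positive roots.
\end{rems}

\end{document}
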